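\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the regularity of Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caffarelli's theory shows that the Wasserstein barycenter of two regular
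measures is reached from each of them by a smooth map. We prove that this fails
for $N\ge3$ measures, in every dimension $d\ge2$ and for all weights. For an open
and dense set of smooth positive densities, the barycenter vanishes on a ball and
every optimal map from a marginal to the barycenter is discontinuous.
Discontinuities also occur for constant densities on smooth uniformly convex
bodies and, when $N\ge4$, for analytic strongly log-concave densities. For
$d\ge4$, the barycenter of rotated copies of one such density can concentrate
near a sphere and give no mass to a ball that almost fills it. The proofs adapt
the cone argument by which Avella-Medina and Gonz\'alez-Sanz linked the breakdown
point of transport maps to the Tukey depth.
\end{abstract}

\noindent\textit{Keywords}: Halfspace depth, log-concave measures, monotone
maps, multi-marginal optimal transport, regularity, Wasserstein barycenter.

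\noindent\textit{MSC2020 subject classifications. Primary: 49Q22, 35J96.
Secondary: 62R20}.

\section{Introduction}

Agueh and Carlier \cite{AC11} proposed to average probability measures through
optimal transport. Given marginals $\mu_1,\dots,\mu_N$ on $\R^d$ with finite
second moments, and positive weights $\lambda_1,\dots,\lambda_N$ that sum to one,
a \emph{Wasserstein barycenter} is a minimizer of
\[
 \nu\longmapsto\sum_{i=1}^N\lambda_iW_2^2(\nu,\mu_i).
\]
If the marginals have densities, the barycenter $\nu$ is unique, and each $\mu_i$
is pushed forward to it by an optimal map $S_i$, the gradient of a convex
function.

For $N=2$ the barycenter is McCann's interpolant \cite{McC97}, and
$S_1=\lambda_1\mathrm{id}+\lambda_2T$, where $T$ is the optimal map from $\mu_1$
to $\mu_2$. Hence $S_1$ is smooth when the marginals have smooth positive
densities on convex domains \cite{Caf92,CF19}. For $N\ge3$ the maps solve a
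system of Monge--Amp\`ere equations coupled through an obstacle condition, and no
comparable theory has been available. In this paper we show that the expected
theorem is false. It remains false under two hypotheses that are especially
favorable for two marginals: constant densities on convex bodies and, for
$N\ge4$, strong log-concavity.

The method comes from robust statistics. Avella-Medina and Gonz\'alez-Sanz
\cite{AG24} proved that the breakdown point of a transport map at a point equals
the Tukey depth of that point. Their key observation is that a monotone coupling
cannot match a narrow cone on one side with the opposite, nearly flat, cone on the
other side. The masses of the two cones therefore add up to at most one. We use
this inequality for another purpose. A smooth positive density that is close to a
law on a line can be regarded as a contaminated version of that law. The cone
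inequality then shows that the transport map is dictated by halfspace
probabilities, whatever the contamination. In particular, the tails that make the
marginals positive cannot be used to fill a gap in the barycenter.

\subsection{Holes in the barycenter of smooth densities}

Throughout, we call $S_i$ \emph{continuous} if it has a version that is continuous
in the interior of the support of $\mu_i$. The problem we settle is the following.

\begin{question}\label{q}
Suppose that the marginals have smooth positive densities on $\R^d$, or on convex
domains. Are the maps $S_1,\dots,S_N$ continuous? In the first case, is the
barycenter supported on all of $\R^d$?
\end{question}

Three Gaussian mixtures suffice to answer both parts in the negative.

\begin{theorem}\label{thm:mixture}
Let $d\ge2$, let $u_1,u_2,u_3\in\R^d$ be unit vectors with $u_1+u_2+u_3=0$, and let
\[
 \mu_i=\tfrac12\mathcal N(u_i,s^2I)+\tfrac12\mathcal N(-u_i,s^2I),
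 \qquad \lambda_i=\tfrac13,\qquad i=1,2,3.
\]
There are $s_0,\rho>0$ such that, for $0<s<s_0$, the barycenter gives no mass to
the ball $B(0,\rho)$ and none of $S_1,S_2,S_3$ is continuous.
\end{theorem}

The density of the barycenter is exactly zero on this ball, and not merely small.
Section~\ref{sec:main} gives a more general statement, according to which such
holes occur for an open and dense set of marginals.

\subsection{Convex bodies and log-concave marginals}

The marginals of Theorem~\ref{thm:mixture} are bimodal, so one may hope that
convexity restores regularity. Theorems~\ref{thm:bodies}, \ref{thm:logconcave}
and~\ref{thm:sphere} show that it does not. In particular, the two classical cases
are the only ones with a general regularity theorem.

\begin{corollary}\label{cor}
Fix $d\ge1$, $N\ge2$ and the weights. The following are equivalent.
\begin{enumerate}
\item The maps $S_i$ are continuous whenever the marginals have smooth positive
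densities on $\R^d$.
\item The maps $S_i$ are continuous whenever the marginals are uniform on smooth
uniformly convex bodies.
\item $d=1$ or $N=2$.
\end{enumerate}
\end{corollary}

\subsection{Related work}

Existence and uniqueness of barycenters, an upper bound on their density, and the
link with the multi-marginal problem of Gangbo and \'Swi\k{e}ch \cite{GS98} are
due to \cite{AC11}. See \cite{KP17} for manifolds and \cite{Pass15} for a survey.
The lack of a regularity theory is an obstacle to the central limit theorem
proposed in \cite{AC17}. It is also one motivation for the entropic penalization
studied in \cite{CEK21}, which does produce smooth barycenters. The convergence
rates of \cite{LPRS23,CMRS20} rely on strong convexity of the potentials that
transport the barycenter to the marginals. This property makes the maps $S_i$
Lipschitz, so it fails in our examples.

The closest earlier result is that of Santambrogio and Wang \cite{SW16}: the
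interpolant of two uniform measures on convex sets can have a nonconvex support.
There $N=2$, and the maps remain continuous. Our proof of
Theorem~\ref{thm:bodies} combines a degenerate form of this phenomenon with
Caffarelli's observation \cite{Caf92} that maps onto nonconvex sets can jump.
For discrete marginals, optimal plans are known to split mass \cite{ABM16,Fri19}.
In convex analysis, Bartz et al.\ \cite{BBPW21} studied multi-marginal versions of
Minty's theorem, and Lim \cite{Lim23} showed that contact sets of several mutually
conjugate functions need not be maximal when $d\ge2$. Our holes come from
obstructions of this kind, which we show to be stable under perturbation of the
marginals. To our knowledge, no counterexample to Question~\ref{q} was known.

The breakdown theorem of \cite{AG24} was obtained independently for semi-discrete
transport in \cite{PP24}, and was extended to convex costs in \cite{GA26}. Cone
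arguments had earlier been used to prove regularity for two marginals
\cite{Fig18,CF19}. Robust barycenters, in the sense of resistance to outlying
marginals, are studied in \cite{CG26}. For marginals on lines, the barycenter
problem is a sliced barycenter problem \cite{BRPP15}. The limiting functional in
Theorem~\ref{thm:sphere} is an attractive--repulsive energy whose minimizer is
known to be a sphere \cite{FM25}; we include a short proof of what we need.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the multi-marginal formulation and shows that a
continuous map leaves no room for a hole. Section~\ref{sec:main} states the main
results and their limitations. The proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\mathcal P_2(A)$ for the Borel probability measures on $A\subset\R^d$
with finite second moment, and $\bmu=(\mu_1,\dots,\mu_N)$ for a tuple of such
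measures. The open ball is $B(z,r)$, the standard basis is $e_1,\dots,e_d$, and
$\sigma$ is the uniform probability on the unit sphere $\mathcal S^{d-1}$. For
$x=(x_1,\dots,x_N)\in(\R^d)^N$ we use the abbreviations
\[
 y_i=\lambda_ix_i,\qquad z=b(x)=y_1+\dots+y_N .
\]
Given two points $x,x'$, we put $\Delta y_i=y_i-y_i'$ and $\Delta z=z-z'$.

\subsection{Optimal plans and potentials}\label{sec:plans}

An \emph{optimal plan} is a coupling $\pi$ of $\mu_1,\dots,\mu_N$ that maximizes
$\int|b|^2d\pi$. The barycenters are exactly the measures $\nu=b_\#\pi$ with $\pi$
optimal, and then $(x_i,b)_\#\pi$ is an optimal coupling of $\mu_i$ and $\nu$.
The barycenter is unique if one marginal has a density \cite{AC11}.

By the duality theorem \cite{Kel84}, for every optimal plan there are functions
$\psi_i:\R^d\to(-\infty,\infty]$ such that
$\sum_i\lambda_i\psi_i(x_i)\ge|b(x)|^2/2$ everywhere, with equality $\pi$-a.e.
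Their Legendre transforms $\varphi_i$ are convex and satisfy
\begin{equation}\label{eq:obstacle}
 \sum_{i=1}^N\lambda_i\varphi_i(z)
 =\sup_x\Big\{\ip{z}{b(x)}-\sum_{i=1}^N\lambda_i\psi_i(x_i)\Big\}\le\frac{|z|^2}{2}.
\end{equation}
So they are finite and continuous. For $\pi$-a.e.\ $x$, the supremum at $z=b(x)$ is
attained at $x$ and equals $|z|^2/2$. By continuity,
\begin{equation}\label{eq:contact}
 \text{equality holds in \eqref{eq:obstacle} on }\supp\nu,\qquad
 x_i\in\partial\varphi_i(b(x))\quad\text{for all }x\in\supp\pi .
\end{equation}
Consequently $\sum_i\lambda_i\varphi_i^*(x_i)\ge|b(x)|^2/2$ everywhere, with
equality on $\supp\pi$. Summing, we see that for all $x^1,\dots,x^M\in\supp\pi$
and all permutations $\tau_1,\dots,\tau_N$ of $\{1,\dots,M\}$,
\begin{equation}\label{eq:rearr}
 \sum_{a=1}^M\Big|\sum_{i=1}^Ny_i^{\tau_i(a)}\Big|^2
 \le\sum_{a=1}^M\Big|\sum_{i=1}^Ny_i^{a}\Big|^2 .
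\end{equation}
Exchanging one coordinate between two points of $\supp\pi$ gives
\begin{equation}\label{eq:exchange}
 \ip{\Delta y_i}{\Delta z-\Delta y_i}\ge0 .
\end{equation}
Thus the couplings of $y_i$ with $z-y_i$ and with $z$ are both monotone. Moreover
$|\Delta y_i|\le|\Delta z|$, so $b$ is injective on $\supp\pi$ and
$\supp\nu=b(\supp\pi)$.

We also need stability. Let $\bmu^k\to\bmu$ weakly, and let $\pi^k$ be optimal for
$\bmu^k$. Along a subsequence, $\pi^k$ converges weakly to a coupling $\pi$ of
$\bmu$. Every point of $\supp\pi$ is a limit of points of $\supp\pi^k$, so
$\supp\pi$ satisfies \eqref{eq:rearr}. The limit is optimal in the following two
cases.
\begin{itemize}
\item The marginals converge in $W_2$. Then both $\int|b|^2d\pi^k$ and the optimal
value pass to the limit.
\item The measures $\mu_i$ are finitely supported. Otherwise some signed measure on
the product of their supports would have zero marginals, be nonnegative off
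$\supp\pi$, and give $|b|^2$ a positive integral. These constraints define a
rational cone, so the measure could be taken integer-valued. It would then describe
a rearrangement violating \eqref{eq:rearr}.
\end{itemize}

\subsection{Continuous maps leave no holes}

\begin{lemma}\label{lem:fill}
Suppose that $\mu_i$ has a density that is positive a.e.\ in an open convex set
$\Omega$ and vanishes elsewhere, and that $S_i$ is continuous. Let $\pi$ be an
optimal plan, and let $x\in\supp\pi$ have $x_i\in\Omega$. Then
\[
 B\big(b(x),\lambda_i\dist(x_i,\R^d\setminus\Omega)\big)\subset\supp\nu .
\]
In particular, $\supp\nu=\R^d$ if $\Omega=\R^d$.
\end{lemma}

\begin{proof}
We have $b(x')=S_i(x_i')$ for $\pi$-a.e.\ $x'$. Continuity gives $b(x)=S_i(x_i)$ and
$S_i(\Omega)\subset\supp\nu$. Together with \eqref{eq:exchange}, it also gives
$\ip{S_i(p)-S_i(q)}{p-q}\ge\lambda_i|p-q|^2$ for all $p,q\in\Omega$. Let
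$R<\dist(x_i,\R^d\setminus\Omega)$ and $|w-b(x)|<\lambda_iR$. On the sphere
$|p-x_i|=R$,
\[
 \ip{S_i(p)-w}{p-x_i}\ge\lambda_iR^2-|w-b(x)|R>0 .
\]
By Brouwer's theorem, $S_i(p)=w$ for some $p\in B(x_i,R)$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Generic irregularity}

The weights are arbitrary and fixed in the next three theorems.

\begin{theorem}\label{thm:generic}
Let $d\ge2$ and $N\ge3$, and let $\Omega\subset\R^d$ be nonempty, open and convex.
There is a set $\mathcal O\subset\mathcal P_2(\overline\Omega)^N$, open for weak
convergence and dense for $W_2$, with the following property. If
$\bmu\in\mathcal O$ and every $\mu_i$ has a density that is positive a.e.\ in
$\Omega$, then none of $S_1,\dots,S_N$ is continuous. If moreover $\Omega=\R^d$,
the barycenter vanishes on a ball.
\end{theorem}

\begin{remark}
Smooth positive densities are dense in $\mathcal P_2(\overline\Omega)$. When
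$\Omega$ is bounded, so are the densities that are smooth and positive on
$\overline\Omega$. In either class, the tuples for which some $S_i$ is continuous
therefore form a nowhere dense set for $W_2$. Since $\mathcal O$ is weakly open,
the irregularity has a positive breakdown point: it survives the replacement of
$\mu_i$ by $(1-\eps)\mu_i+\eps Q_i$ for small $\eps$, uniformly over all absolutely
continuous $Q_i\in\mathcal P_2(\overline\Omega)$.
\end{remark}

\begin{remark}
For marginals with densities, the optimal plan is induced by maps $T_{ij}$ from
$\mu_i$ to $\mu_j$ \cite{GS98}, and $S_i=\sum_j\lambda_jT_{ij}$. So the
multi-marginal Monge solution is discontinuous whenever $S_i$ is. In contrast,
the maps from the barycenter to the marginals are always Lipschitz on $\supp\nu$,
by \eqref{eq:exchange}.
\end{remark}

\subsection{Irregularity under convexity assumptions}

\begin{theorem}\label{thm:bodies}
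Let $d\ge2$ and $N\ge3$. There are $N$ uniformly convex bodies with $C^\infty$
boundaries such that, for the uniform probabilities on these bodies, $S_3$ is not
continuous.
\end{theorem}

Let $\mathcal L$ be the class of probability densities $e^{-V}$ on $\R^d$ such that
$V$ is even, real analytic, and satisfies $aI\le D^2V\le AI$ for some
$0<a\le A<\infty$. The optimal map between two members of $\mathcal L$ is globally
bi-Lipschitz \cite{Caf00}. Every even log-concave probability $m$, including one
carried by a subspace, is a $W_2$-limit of members of $\mathcal L$. Indeed, it
suffices to normalize $e^{-\eps|x|^2}\,(m*\mathcal N(0,\eps I))$, for which
$2\eps I\le D^2V\le(2\eps+\eps^{-1})I$, and to let $\eps\to0$.

\begin{theorem}\label{thm:logconcave}
Let $d\ge2$ and $N\ge4$. There are $\mu_1,\dots,\mu_N\in\mathcal L$ whose barycenter
vanishes on a ball and for which none of $S_1,\dots,S_N$ is continuous.
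\end{theorem}

In higher dimensions the hole can swallow almost the whole region occupied by the
barycenter. Let $U_\theta$ be the uniform law on the segment $[-\theta,\theta]$, and
put
\[
 r_d=\frac12\iint\max\big(|\ip{\theta}{e_1}|,|\ip{\theta'}{e_1}|\big)\,
 d\sigma(\theta)\,d\sigma(\theta').
\]

\begin{theorem}\label{thm:sphere}
Let $d\ge4$ and $0<\delta<r_d$. There is $\eps>0$ with the following property.
Suppose that $N$, the weights, the directions $\theta_i\in\mathcal S^{d-1}$ and the
marginals $\mu_i\in\mathcal P_2(\R^d)$ satisfy
\[
 W_2\Big(\sum_{i=1}^N\lambda_i\delta_{\theta_i},\sigma\Big)\le\eps,
 \qquad \max_{1\le i\le N}W_2(\mu_i,U_{\theta_i})\le\eps .
\]
Then every barycenter $\nu$ satisfies
\[
 \nu\big(B(0,r_d-\delta)\big)=0,\qquad \nu\big(B(0,r_d+\delta)\big)\ge1-\delta .
\]
\end{theorem}

\begin{remark}
The theorem applies with equal weights to finitely many rotated copies of one
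member of $\mathcal L$, or of the uniform law on one symmetric convex body. Each
marginal is then unimodal about the origin, whereas the barycenter lives near a
sphere.
\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thm:logconcave} holds for $N=3$. Our constants
come from compactness and are not explicit. The density in
Theorem~\ref{thm:generic} refers to $W_2$, and we make no claim about perturbations
that are small in a H\"older norm.
\end{remark}

\section{Proof of main results}\label{sec:proofs}

All our examples are perturbations of marginals carried by lines or by finitely
many points. In each case monotonicity restricts where a point can be sent, and a
comparison of masses shows that the restriction is incompatible with continuity.
We begin with the inequality behind \cite{AG24} and draw from it the two
consequences that we use for Theorems~\ref{thm:bodies}, \ref{thm:logconcave}
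and~\ref{thm:sphere}.

For $e\in\mathcal S^{d-1}$ and $\beta\in(0,\pi/2)$, consider the open cone
\[
 C(e,\beta)=\{v\in\R^d:\ \ip{v}{e}>|v|\cos\beta\}.
\]
Say that a pair $(w,p)\in\R^d\times\R^d$ is \emph{compatible} with probabilities
$(\nu,\mu)$ if there is a coupling of $\nu$ and $\mu$ under which
$\ip{w'-w}{p'-p}\ge0$ for almost every $(w',p')$. The next lemma is the cone lemma
of \cite{AG24}, combined with the preservation of mass.

\begin{lemma}\label{lem:cone}
If $(w,p)$ is compatible with $(\nu,\mu)$, then for all $e$ and $\beta$,
\begin{equation}\label{eq:cone}
 \mu\big(p+C(e,\beta)\big)+\nu\big(w+C(-e,\tfrac\pi2-\beta)\big)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
If $p'-p\in C(e,\beta)$ and $w'-w\in C(-e,\frac\pi2-\beta)$, the angle between
$p'-p$ and $w-w'$ is less than $\pi/2$. Hence $\ip{w'-w}{p'-p}<0$, and the two events
are almost surely disjoint.
\end{proof}

\begin{lemma}\label{lem:depth}
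Let $\nu^k\to\nu$ and $\mu^k\to\mu$ weakly, where $\mu$ is carried by a compact
segment $I$ of a line $\R\theta$, $\theta\in\mathcal S^{d-1}$. Let $(w^k,p^k)$ be
compatible with $(\nu^k,\mu^k)$, and let $w^k\to w$.
\begin{enumerate}[(i)]
\item If $\nu$ charges every cone $w+C(e,\beta)$, then $\dist(p^k,I)\to0$.
\item If $p^k\to p\in\R\theta$, then
\[
 \mu\{p':\ip{p'-p}{\theta}>0\}+\nu\{w':\ip{w'-w}{\theta}<0\}\le1,
\]
and the same holds with $-\theta$ in place of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the vertex and the axis of a cone converge, every compact subset of the limiting
open cone eventually lies in the moving cone. By the portmanteau theorem, both terms
in \eqref{eq:cone} are therefore lower semicontinuous under such limits.

(i) Suppose that $D_k=\dist(p^k,I)\ge2\delta>0$ along a subsequence. Let $v_k$ be the
unit vector pointing from $p^k$ to its nearest point in $I$. We may assume
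$v_k\to v$. Let $\ell$ be the length of $I$. If $\dist(p',I)<\delta$, then
\[
 \frac{\ip{p'-p^k}{v_k}}{|p'-p^k|}>\frac{D_k-\delta}{D_k+\ell+\delta}
 \ge\frac{\delta}{3\delta+\ell}=:\cos\beta .
\]
So $\mu^k(p^k+C(v_k,\beta))\to1$. Then \eqref{eq:cone} gives
$\nu(w+C(-v,\frac\pi2-\beta))=0$, a contradiction.

(ii) Pass to the limit in \eqref{eq:cone} with $e=\theta$. The first term becomes
$\mu\{\ip{p'-p}{\theta}>0\}$, for every $\beta$. As $\beta\downarrow0$, the second
cone increases to the open halfspace. The same argument applies to $-\theta$.
\end{proof}

When neither law charges the boundary of its halfspace, part (ii) says that the two
halfspaces beyond $p$ and $w$ in the direction $\theta$ have equal mass. Nothing is
assumed about the tails of $\mu^k$.

\subsection{Generic irregularity: proof of Theorems~\ref{thm:mixture}
and~\ref{thm:generic}}

Call a tuple \emph{simple} if $\mu_i=\sum_{a=1}^Mw_a\delta_{p_i^a}$ with all
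$w_a>0$, the points $p_i^1,\dots,p_i^M\in\Omega$ are distinct for each $i$, and
$\sum_aw_a\delta_{p^a}$ is the only optimal plan. We write $z^a=b(p^a)$.

\begin{lemma}\label{lem:simple}
Simple tuples are dense in $\mathcal P_2(\overline\Omega)^N$ for $W_2$.
\end{lemma}

\begin{proof}
It suffices to approximate marginals that are finitely supported in $\Omega$. Let
$\sum_aw_a\delta_{x^a}$ be an optimal plan for them, with the $x^a$ distinct. The
points $z^a=b(x^a)\in\Omega$ are then distinct. For $0<t<1$ put
\[
 p_i^a=(1-t)x_i^a+tz^a\in\Omega .
\]
Then $b(p^a)=z^a$. By \eqref{eq:exchange},
$\ip{p_i^a-p_i^{a'}}{z^a-z^{a'}}\ge t|z^a-z^{a'}|^2$, so the $p_i^a$ are distinct for
each $i$. A coupling of the new marginals is given by random labels
$a_1,\dots,a_N$, each with law $w$. By convexity and the optimality of the original
plan,
\[
 \mathbb E\Big|\sum_i\lambda_ip_i^{a_i}\Big|^2
 \le(1-t)\,\mathbb E\Big|\sum_i\lambda_ix_i^{a_i}\Big|^2
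 +t\,\mathbb E\Big|\sum_i\lambda_iz^{a_i}\Big|^2\le\sum_aw_a|z^a|^2 .
\]
Equality forces $\mathbb E|\sum_i\lambda_iz^{a_i}|^2=\sum_i\lambda_i\mathbb
E|z^{a_i}|^2$, hence $a_1=\dots=a_N$ almost surely. So the new tuple is simple. Now
let $t\to0$.
\end{proof}

Fix unit vectors $u_1,u_2,u_3$ with sum zero, so that $\ip{u_i}{u_j}=-1/2$ for
$i\ne j$. Given a simple tuple and $\eta>0$, define $\bmu^\eta$ as follows. For
$i=1,2,3$, replace the atom $p_i^1$ by the two atoms $p_i^1\pm\eta u_i/\lambda_i$, each
of mass $w_1/2$. Leave all other atoms unchanged.

\begin{lemma}\label{lem:hole}
For all small $\eta$, and for all $\eta$ if $M=1$, there are $\rho>0$ and a weakly
open neighborhood of $\bmu^\eta$ in $\mathcal P_2(\R^d)^N$ in which every optimal plan
$\pi$ has the following properties.
\begin{enumerate}[(a)]
\item $b_\#\pi(B(z^1,\rho))=0$.
\item Some $x\in\supp\pi$ satisfies $|b(x)-z^1|<3\eta$ and
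$\lambda_i|x_i-p_i^1|<2\eta$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the optimal plans of $\bmu^\eta$.} Label each atom by its index $a$ and,
if it was split, by its sign. The couplings of these labels form a polytope that does
not depend on $\eta$, and the objective is linear with coefficients continuous in
$\eta$. At $\eta=0$ its maximizers form the face on which $a_1=\dots=a_N$. There are
finitely many vertices, so for small $\eta$ all maximizers still lie in this face. If
$M=1$, the face is the whole polytope.

Conditionally on $a_1=\dots=a_N=1$, let $t_1,t_2,t_3\in\{-1,1\}$ be the signs. They
have mean zero, so on the face the objective equals
\[
 \sum_aw_a|z^a|^2+w_1\eta^2\,\mathbb E|t_1u_1+t_2u_2+t_3u_3|^2 .
\]
The last square is $0$ if the three signs agree, and $4$ otherwise. Agreement can be
avoided, so an optimal plan avoids it. Let $\alpha_i$ be the conditional probability
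that only $t_i$ is positive, minus the conditional probability that only $t_i$ is
negative. The equations $\mathbb Et_i=0$ read $2\alpha_i=\alpha_1+\alpha_2+\alpha_3$,
whence all $\alpha_i=0$. Thus every optimal plan charges two opposite sign patterns.

Replace the coordinates $y_i$ by $\lambda_i(x_i-p_i^1)/\eta$. This does not affect
\eqref{eq:rearr} or \eqref{eq:exchange}. After relabeling the first three indices, the
support of the plan contains the two points
\[
 y^\pm=\pm(u_1,u_2,-u_3,0,\dots,0),\qquad\text{with }\ \sum_iy_i^\pm=\mp2u_3 .
\]

\emph{Step 2: no point can lie between them.} Suppose that $\sum_iy_i^0=0$ and that
$\{y^+,y^-,y^0\}$ satisfies \eqref{eq:rearr}. Put $f=2u_3+u_1$, which is orthogonal to
$u_1$. Applying \eqref{eq:exchange} with $i=1$ to the pairs $(y^0,y^\pm)$ gives
\[
 \ip{y_1^0-u_1}{f-y_1^0}\ge0,\qquad \ip{y_1^0+u_1}{-f-y_1^0}\ge0 .
\]
The left sides add up to $-2|y_1^0|^2$, so $y_1^0=0$. Likewise $y_2^0=0$, and then
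$y_3^0+\dots+y_N^0=0$. Treat the coordinates $3,\dots,N$ as one block, recorded by its
sum. The three points are
\[
 (u_1,u_2,-u_3),\qquad(-u_1,-u_2,u_3),\qquad(0,0,0),
\]
and the right side of \eqref{eq:rearr} is $4+4+0=8$. They can be rearranged into
\[
 (u_1,-u_2,0),\qquad(0,u_2,-u_3),\qquad(-u_1,0,u_3),
\]
for which the left side is $3+3+3=9$. This is a contradiction.

\emph{Step 3: stability.} If the lemma fails, there are $\bmu^k\to\bmu^\eta$ and
optimal plans $\pi^k$ that violate (b), or violate (a) with $\rho=1/k$. By
Section~\ref{sec:plans}, a subsequence converges to an optimal plan of $\bmu^\eta$. So
$\supp\pi^k$ contains points tending to $y^+$ and $y^-$, and (b) holds for large $k$.
Hence (a) fails, and there are $x^k\in\supp\pi^k$ with $b(x^k)\to z^1$. They are bounded,
since $|\Delta y_i|\le|\Delta z|$. Any limit point is a point $y^0$ as in Step~2, which is
impossible.
\end{proof}

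\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Consider all simple tuples, and all $\eta$ so small that Lemma~\ref{lem:hole} applies
and $5\eta<\lambda_i\dist(p_i^1,\R^d\setminus\Omega)$ for every $i$. Let $\mathcal O$ be
the union of the resulting neighborhoods, intersected with
$\mathcal P_2(\overline\Omega)^N$. It is weakly open, and it is dense for $W_2$ by
Lemma~\ref{lem:simple}. For $\bmu\in\mathcal O$, property (a) gives the hole. The point
$x$ in (b) satisfies
\[
 |b(x)-z^1|<3\eta<\lambda_i\dist(x_i,\R^d\setminus\Omega).
\]
If $S_i$ were continuous, Lemma~\ref{lem:fill} would give $z^1\in\supp\nu$, contrary to
(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixture}]
Take $M=1$, $p^1=0$ and $\eta=1/3$. As $s\to0$ the Gaussian mixtures converge weakly to
$\bmu^\eta$. Apply Lemma~\ref{lem:hole}(a) and then Lemma~\ref{lem:fill}.
\end{proof}

\subsection{Convex bodies: proof of Theorem~\ref{thm:bodies}}

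We prescribe the laws of $y_i=\lambda_ix_i$, which amounts to dilating the bodies. Let
$v_1=2e_1+e_2$ and $v_2=2e_1-e_2$, so that $\ip{v_1}{v_2}>0$. Let $\xi$ have density $2s$
on $[0,1]$; then $\xi^2$ is uniform on $[0,1]$. Choose convex bodies $K_i^k$ with the
following limits as $k\to\infty$, for the sets in Hausdorff distance and for their uniform
probabilities in the weak sense:
\[
\begin{array}{lll}
 K_1^k\to[0,v_1],&&\text{with the law of }\xi^2v_1;\\[2pt]
 K_2^k\to[0,v_2],&&\text{with the law of }\xi v_2;\\[2pt]
 kK_3^k\to[0,e_2],&&\text{with the uniform law};\\[2pt]
 K_j^k\to\{0\},&&\text{for }j\ge4 .
\end{array}
\]
Thin boxes do for the first and third bodies. For the second, take a thin triangle with
vertex at the origin, times a small cube in the remaining $d-2$ directions. By a further
approximation, all the bodies can be taken smooth and uniformly convex. Let $\pi^k$ be an
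optimal plan and $\nu^k$ the barycenter. Set
\[
 \gamma(s)=s^2v_1+sv_2=(2s^2+2s)e_1+(s^2-s)e_2 ,
\]
and attach to each point of $\supp\pi^k$ the numbers $s=\ip{y_2}{v_2}/|v_2|^2$ and
$t=k\ip{y_3}{e_2}$. We claim that
\begin{equation}\label{eq:arc}
 \sup_{\supp\pi^k}|z-\gamma(s)|\to0,\qquad
 \sup_{\supp\pi^k}\big|t-|2s-1|\big|\to0 .
\end{equation}

By compactness, it is enough to consider points $y^k$ of $\supp\pi^k$ along which
$y_1^k\to qv_1$, $y_2^k\to sv_2$ and $ky_3^k\to te_2$. The pair $(z^k-y_1^k,y_1^k)$ is
compatible with the laws of $z-y_1$ and $y_1$, by \eqref{eq:exchange}. These laws converge
to those of $\xi v_2$ and $\xi^2v_1$. Lemma~\ref{lem:depth}(ii) in the direction of $v_1$
gives $q=\mathbb P(\xi\le s)=s^2$. This proves the first claim, and it follows that $\nu^k$
converges to the law of $\gamma(\xi)$. Next apply Lemma~\ref{lem:depth}(ii) to
$(z^k,ky_3^k)$ in the direction $e_2$. It gives
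\[
 t=\mathbb P(\xi^2-\xi\le s^2-s)
 =\mathbb P\big(|\xi-\tfrac12|\le|s-\tfrac12|\big)=|2s-1|,
\]
which proves the second claim.

Take $k$ large, and let $O$ be the part of the interior of $K_3^k$ where $t>1/2$. This set
is convex. By \eqref{eq:arc}, on the event $y_3\in O$ we have $|2s-1|>0.45$. Since
$\ip{\gamma(0.3)}{e_1}<1$ and $\ip{\gamma(0.7)}{e_1}>2$, it follows that
$\ip{z}{e_1}\notin[1,2]$ on this event. On the other hand, the events $\{s<0.1\}$ and
$\{s>0.9\}$ have positive probability, and $y_3\in O$ almost surely on both. On the first
$\ip{z}{e_1}<1$, and on the second $\ip{z}{e_1}>2$. If $S_3$ were continuous, the function
$\ip{S_3(\cdot/\lambda_3)}{e_1}$ on $O$ would omit the interval $(1,2)$ while taking values on
both sides of it. This contradicts the connectedness of $O$. \qed

\subsection{Log-concave marginals: proof of Theorem~\ref{thm:logconcave}}

Inequality \eqref{eq:exchange} holds for every optimal plan. The absence of holes forces a
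stronger inequality between two points.

\begin{lemma}\label{lem:psd}
Let $\pi$ be an optimal plan with $\supp b_\#\pi=\R^d$. Then, for any two points of
$\supp\pi$ and any real numbers $c_1,\dots,c_N$,
\begin{equation}\label{eq:psd}
 \sum_{i<j}(c_i-c_j)^2\ip{\Delta y_i}{\Delta y_j}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:contact}, the convex functions $f_i=\lambda_i\varphi_i$ sum to $|z|^2/2$
everywhere. Hence each is differentiable, so of class $C^1$, and $y_i=\nabla f_i(z)$ on
$\supp\pi$. Mollify the $f_i$, and let $A_i$ be the average of the mollified Hessian over the
segment $[z',z]$. Then $A_i\ge0$ and $\sum_iA_i=I$. For a unit vector $v$, the
Cauchy--Schwarz inequality gives
\[
 \Big(\sum_ic_i\ip{A_i\Delta z}{v}\Big)^2
 \le\Big(\sum_i\ip{A_iv}{v}\Big)\sum_ic_i^2\ip{A_i\Delta z}{\Delta z}
 =\sum_ic_i^2\ip{A_i\Delta z}{\Delta z}.
\]
As the mollification is removed, $A_i\Delta z\to\Delta y_i$. Thus
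$|\sum_ic_i\Delta y_i|^2\le\sum_ic_i^2\ip{\Delta y_i}{\Delta z}$. Substituting
$\Delta z=\sum_j\Delta y_j$ gives \eqref{eq:psd}.
\end{proof}

Let $\bmu$ be the tuple for which
\[
 y_1=t_1e_1,\quad y_2=t_2e_2,\quad y_3=t_3(e_1+e_2),\quad y_4=t_4(e_1-e_2),\quad
 y_j=0\ \ (j\ge5),
\]
where $t_1$ is standard normal and $t_2,t_3,t_4$ are uniform on $[-1,1]$. These marginals are
even and log-concave, so there are $\bmu^k\in\mathcal L^N$ converging to $\bmu$ in $W_2$. By
Lemma~\ref{lem:fill}, it suffices to show that some $\bmu^k$ has a barycenter whose support is
not $\R^d$. Suppose that all these barycenters have full support.

\emph{Step 1: a pointwise inequality.} Since the marginals are even, we can choose optimal plans
$\pi^k$ invariant under $y\mapsto-y$. Lemma~\ref{lem:psd}, applied to $y$ and $-y$, gives
$\sum_{i<j}(c_i-c_j)^2\ip{y_i}{y_j}\ge0$ on $\supp\pi^k$. This passes to the support of a limit
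plan $\pi$, which is optimal for $\bmu$. There it reads
\[
 t_1t_3(c_1-c_3)^2+t_1t_4(c_1-c_4)^2+t_2t_3(c_2-c_3)^2-t_2t_4(c_2-c_4)^2\ge0 .
\]
For $t_1\neq0$, choose $c_1=0$, $c_2=1$, $c_3=-c_4=t_2/t_1$, and multiply by $t_1^2$. We obtain
\begin{equation}\label{eq:four}
 (t_1^2+t_2^2)\,t_2\,(t_3-t_4)\ge t_1t_2^2\,(t_3+t_4).
\end{equation}
The reflection $(t_1,t_2,t_3,t_4)\mapsto(t_1,-t_2,t_4,t_3)$ preserves the marginals, the
objective and \eqref{eq:four}. After averaging $\pi$ with its reflection, we may therefore assume
that $t_1+t_2$ and $t_1-t_2$ have the same law $m$.

\emph{Step 2: halfspace probabilities.} We have $\ip{z-y_3}{e_1+e_2}=t_1+t_2$ and
$\ip{z-y_4}{e_1-e_2}=t_1-t_2$. Apply Lemma~\ref{lem:depth}(ii), with constant sequences, to
$(z-y_3,y_3)$ and to $(z-y_4,y_4)$. On $\supp\pi$, both $(1+t_3)/2$ and $(1+t_4)/2$ then lie between
$m((-\infty,t_1-|t_2|))$ and $m((-\infty,t_1+|t_2|])$. In particular,
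\[
 |t_3-t_4|\le2\,m\big([t_1-|t_2|,\,t_1+|t_2|]\big).
\]
If $t_1\ge3$, then $m((-\infty,t_1-1))\ge\mathcal N(0,1)((-\infty,1))>3/4$, so $t_3+t_4\ge1$. For
$L\ge3$, $t_1\in[L,2L]$ and $t_2\ne0$, inequality \eqref{eq:four} now yields
$|t_3-t_4|\ge|t_2|/(2t_1)$. Therefore
\begin{equation}\label{eq:heavy}
 m\big([t_1-|t_2|,\,t_1+|t_2|]\big)\ge\frac{|t_2|}{8L}.
\end{equation}

\emph{Step 3: counting mass.} The law of $t_1$ has a positive density, and $0<|t_2|\le1$ almost
surely. By \eqref{eq:heavy}, Lebesgue-almost every point of $[L,2L]$ is the center of an interval
of length at most $2$ whose $m$-mass is at least its length divided by $16L$. The Vitali covering
lemma provides disjoint intervals of this kind with total length at least $L/5$. Hence
\[
 \frac1{80}\le m\big([L-1,\infty)\big)\le\mathcal N(0,1)\big([L-2,\infty)\big),
\]
which is false for large $L$. \qed

\subsection{The spherical barycenter: proof of Theorem~\ref{thm:sphere}}

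Let $\nu_0$ be the uniform law on the sphere of radius $r_d$, and let $F$ be the distribution
function of one coordinate under $\nu_0$. Define
\[
 g(t)=\int_0^t(2F(s)-1)\,ds,\qquad
 H(z)=\frac{|z|^2}2-\int g(\ip{z}{\theta})\,d\sigma(\theta),
\]
and put $J(\nu)=\int W_2^2(\nu,U_\theta)\,d\sigma(\theta)$.

\begin{lemma}\label{lem:sphere}
Let $d\ge4$. The radial function $H$ is strictly decreasing in $|z|$ on $[0,r_d]$ and strictly
increasing on $[r_d,\infty)$. The measure $\nu_0$ is the unique minimizer of $J$ on
$\mathcal P_2(\R^d)$.
\end{lemma}

\begin{proof}
The function $g$ is even, and $g''(t)$ is proportional to $(r_d^2-t^2)_+^{(d-3)/2}$. Since $d\ge4$,
this is strictly decreasing on $[0,r_d]$ and then zero. So $g'(t)/t$ is strictly decreasing on
$(0,\infty)$. Write $h(r)=H(re_1)$ and $a=|\ip{\theta}{e_1}|$. Then
\[
 \frac{h'(r)}r=1-\int a^2\,\frac{g'(ra)}{ra}\,d\sigma(\theta)
\]
is strictly increasing in $r$. Also $g'(r_da)=\sigma\{\theta':|\ip{\theta'}{e_1}|\le a\}$, so
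$\int a\,g'(r_da)\,d\sigma=r_d$ by the definition of $r_d$. Thus $h'(r_d)=0$, and the first assertion
follows.

Let $F_\theta$ be the distribution function of $\ip{z}{\theta}$ under $\nu$. The optimal coupling with
$U_\theta$ is comonotone in the direction $\theta$. Hence
\[
 W_2^2(\nu,U_\theta)-\int|z|^2d\nu-\frac13=-2\int_0^1(2s-1)F_\theta^{-1}(s)\,ds
 =-2\int_\R F_\theta(1-F_\theta)\,dt .
\]
We expand $F_\theta(1-F_\theta)=F(1-F)-g'\,(F_\theta-F)-(F_\theta-F)^2$ and integrate the middle term by
parts. This gives
\[
 J(\nu)-J(\nu_0)=2\int H\,d(\nu-\nu_0)+2\iint(F_\theta-F)^2\,dt\,d\sigma(\theta).
\]
Both terms are nonnegative, because $H$ attains its minimum on $\supp\nu_0$. The second vanishes only if
$\nu$ and $\nu_0$ have the same projection in almost every direction, in which case $\nu=\nu_0$.
\end{proof}

It suffices to prove the conclusion of the theorem, for large $k$, along any sequence of data with
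$\eps=\eps_k\to0$. We suppress the dependence of $N$, $\lambda_i$ and $\theta_i$ on $k$. Let $\nu^k$ be a
barycenter, and let $\varphi_i^k$ be the potentials of a corresponding optimal plan.

Since $W_2(U_\theta,U_{\theta'})\le|\theta-\theta'|$, the triangle inequality gives, for every $\nu$,
\[
 \Big|\Big(\sum_i\lambda_iW_2^2(\nu,\mu_i^k)\Big)^{1/2}-J(\nu)^{1/2}\Big|\le2\eps_k .
\]
So $(\nu^k)$ is a minimizing sequence for $J$. Its second moments are bounded and $J$ is weakly lower
semicontinuous. By Lemma~\ref{lem:sphere}, $\nu^k\to\nu_0$ weakly. In particular,
$\nu^k(B(0,r_d+\delta))\to1$.

Put $r=r_d-\delta/2$. We claim that
\begin{equation}\label{eq:uniform}
 \max_i\ \sup_{|z|\le r}\ \sup_{p\in\partial\varphi_i^k(z)}
 \big|p-g'(\ip{z}{\theta_i})\,\theta_i\big|\to0 .
\end{equation}
Otherwise there are indices $i_k$ and points $p^k\in\partial\varphi_{i_k}^k(z^k)$ for which this distance stays
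bounded below, with $z^k\to z$, $|z|\le r$ and $\theta_{i_k}\to\theta$. Then $\mu_{i_k}^k\to U_\theta$. By
\eqref{eq:contact} and the monotonicity of subdifferentials, $(z^k,p^k)$ is compatible with
$(\nu^k,\mu_{i_k}^k)$. The point $z$ lies inside the sphere, so $\nu_0$ charges every open cone with vertex $z$.
By Lemma~\ref{lem:depth}(i), a subsequence of $p^k$ converges to some $t\theta$ with $|t|\le1$. By
Lemma~\ref{lem:depth}(ii), $(1+t)/2=F(\ip{z}{\theta})$. That is, $t=g'(\ip{z}{\theta})$, a contradiction.

Finally, let
\[
 H_k(z)=\frac{|z|^2}2-\sum_i\lambda_i\varphi_i^k(z).
\]
By \eqref{eq:obstacle} and \eqref{eq:contact}, $H_k$ is nonnegative and vanishes on $\supp\nu^k$. Integrate
\eqref{eq:uniform} along rays, and use that $g$ is Lipschitz and $\sum_i\lambda_i\delta_{\theta_i}\to\sigma$. We find
that $H_k-H_k(0)\to H$ uniformly on $\{|z|\le r\}$. By Lemma~\ref{lem:sphere}, the minimum of $H$ on
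$\{|z|\le r_d-\delta\}$ is strictly larger than $H(re_1)$. For large $k$ we conclude that
\[
 H_k(z)>H_k(re_1)\ge0\qquad\text{whenever }|z|\le r_d-\delta .
\]
No such $z$ belongs to $\supp\nu^k$. \qed

\subsection{Proof of Corollary~\ref{cor}}

If $d\ge2$ and $N\ge3$, Theorems~\ref{thm:generic} and~\ref{thm:bodies} disprove the first and second statements.
If $d=1$, then $S_i=\sum_j\lambda_jF_j^{-1}\circ F_i$, where $F_j$ is the distribution function of $\mu_j$, and this
map is continuous in both settings. If $N=2$, each $S_i$ is a convex combination of the identity and the optimal
map from one marginal to the other. That map is continuous by \cite{Caf92} for convex bodies, and by \cite{CF19}
for continuous positive densities on $\R^d$. \qed

\end{document}
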